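\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the transfer theorem for single degree Tur\'an spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi^k_\ell$ be the set of $\ell$-degree Tur\'an densities of single $k$-uniform hypergraphs. Ai, Ding, Liu and Yang found three explicit functions that map $\Pi^k_\ell$ into itself, valid respectively for all $1\le\ell<k$, for $\ell\ge k/2$ and for $\ell=1$. Their proof has a separate upper-bound argument for each function.

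We deduce all three upper bounds from one short lemma. It bounds the minimum $\ell$-degree by a binomial tail and is proved by drawing $k-\ell$ random vertices. This removes the recursive embedding into dense links, the Lagrangians and Sidorenko's extension theorem. The same argument confirms the conjecture of Ai, Ding, Liu and Yang on tree suspensions whenever $\ell\ge k/2$. We also give an elementary proof of their application to densities of large algebraic degree.
\end{abstract}

\section{Introduction}

Let $F$ be a $k$-uniform hypergraph, or $k$-graph, with at least one edge. Its \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free $k$-graph on $n$ vertices, and its \emph{Tur\'an density} is
\[
\pi(F)=\lim_{n\to\infty}\frac{\ex(n,F)}{\binom nk}.
\]
Few of these limits have been computed for $k\ge3$, so it is valuable to have operations that turn one density into another.

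When a finite family may be forbidden, a good deal is known. Pikhurko~\cite{Pikhurko} obtained irrational densities for every $k\ge3$. Grosu~\cite{Grosu} showed that the densities form a semigroup under an explicit operation, and Liu and Pikhurko~\cite{LP} showed that their algebraic degrees are unbounded. For a single forbidden hypergraph, explicit operations were found by Ai, Ding, Liu and Yang~\cite{ADLY}. This paper gives a simpler proof of their theorem.

\subsection{Degree spectra and the transfer theorem}

For a $k$-graph $H$, let $d_H(S)$ count the edges containing a vertex set $S$, and let $\delta_\ell(H)$ be its minimum over all $\ell$-sets. For $0\le\ell<k$, let $\ex_\ell(n,F)$ be the maximum of $\delta_\ell(H)$ over $F$-free $k$-graphs on $n$ vertices. The limit
\[
\pi_\ell(F)=\lim_{n\to\infty}\frac{\ex_\ell(n,F)}{\binom{n-\ell}{k-\ell}}
\]
exists, and $\pi_0=\pi_1=\pi$; see~\cite{LM}. The set of these values, as $F$ varies, is the spectrum $\Pi^k_\ell\subseteq[0,1)$. A function mapping $\Pi^k_\ell$ into itself is a \emph{transfer function} of $\Pi^k_\ell$. Put
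\[
\Phi_{k,\ell}(x)=1-\left(1+(1-x)^{-1/(k-\ell)}\right)^{-(k-\ell)},
\qquad
\Psi(x)=\frac1{2-x},
\qquad
\Upsilon_k(x)=\left(\frac{k-1}{k-x}\right)^{k-1}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{ADLY}}]\label{thm:transfer}
For all $1\le\ell<k$, the map $\Phi_{k,\ell}$ is a transfer function of $\Pi^k_\ell$. So is $\Psi$ if $\ell\ge k/2$, and so is $\Upsilon_k$ if $\ell=1$.
\end{theorem}

Tang and Zhou~\cite{TZ} independently realized the values $1-q^{\ell-k}$, which form the orbit of $0$ under $\Phi_{k,\ell}$, by a different recursive construction. Xiao and Yang~\cite[Lemma~2.7]{XY} extended the statement about $\Phi_{k,\ell}$ to finite families, using the embedding argument of~\cite{ADLY}.

\subsection{Accumulation points and algebraic complexity}

Theorem~\ref{thm:transfer} has two applications in~\cite{ADLY}. The first is immediate. On $[0,1)$ the map $\Phi_{k,\ell}$ is continuous and strictly increasing, with $x<\Phi_{k,\ell}(x)<1$. It therefore turns one accumulation point of $\Pi^k_\ell$ in $[0,1)$ into infinitely many, and such a point exists for all $k\ge3$~\cite{ADLYzero,CS}. The second application is the following.

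\begin{theorem}[{\cite[Theorem~1.3]{ADLY}}]\label{thm:algebraic}
Let $k\ge3$, and suppose that $\ell=1$ or $k/2\le\ell\le k-2$. Then the algebraic numbers in $\Pi^k_\ell$ have unbounded degree over $\Q$.
\end{theorem}

The original deduction uses a lemma on primitive elements, Chebotarev's theorem and Capelli's criterion. In Section~\ref{sec:algebra} we replace these by one computation with norms. A stronger result, with a much longer proof, is due to Xiao and Yang~\cite{XY}: for $k\ge3$ and $1\le\ell<k$, every real number field is generated by a member of $\Pi^k_\ell$.

\subsection{Proof sketch}

We forbid a tree of depth $r$ in which every set of siblings carries a copy of $F$ and every branch extends to an edge. This is a slight variant of the tree suspension of~\cite{ADLY}, and the two-part construction for the lower bounds is taken from that paper.

The simplification is in the upper bounds. In~\cite{ADLY}, the bound for $\Phi_{k,\ell}$ comes from embedding mixed-uniformity patterns into links, with a separate density threshold for each level. The bound for $\Psi$ needs a second embedding argument. The bound for $\Upsilon_k$ passes through an auxiliary forbidden family, Sidorenko's extension theorem and Lagrangians.

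We start instead from a host to which the tree has no homomorphism, and label its vertex sets as winning or losing by backward induction. The labels involve no densities. The vertices whose addition makes a losing set winning form an $F$-free set. So if the largest $F$-free set has relative size $x$, a random vertex keeps a losing set losing with probability at least $1-x$. Drawing $k-\ell$ vertices, and discarding those that would spoil this, bounds the degree of a losing $\ell$-set by a binomial tail in $x$. Comparing this bound with the sparsity of the largest $F$-free set gives all three functions, at depths $r=k$, $r=\ell+1$ and $r=2$.

\section{Trees and losing sets: Proof of Theorem~\ref{thm:transfer}}\label{sec:trees}

Fix $1\le\ell<r\le k$ and a $k$-graph $F$ on $[f]$ with at least one edge. Put $s=k-\ell$ and $\beta=\pi_\ell(F)$. All $o(1)$ terms refer to $n\to\infty$ and are uniform in the host and in $x\in[0,1]$.

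We write $G\to H$ if there is a homomorphism from $G$ to $H$, that is, a vertex map sending each edge onto an edge. Our one outside tool is the following standard consequence of supersaturation. Its ordinary case is also used in~\cite{ADLY}.

\begin{proposition}[{Lo and Markstr\"om~\cite[Proposition~3.1]{LM}}]\label{prop:hom}
For $0\le j<k$ and every $k$-graph $G$ with at least one edge,
\[
\pi_j(G)=\limsup_{n\to\infty}\frac{\max\{\delta_j(H):|V(H)|=n,\ G\not\to H\}}{\binom n{k-j}}.
\]
\end{proposition}

\subsection{The construction of $T_r(F)$}

\begin{defn}\label{def:tree}
To build the $k$-graph $T_r=T_r(F)$, start with the non-empty words of length at most $r$ over $[f]$ as vertices.
\begin{itemize}
\item For each word $w$ of length less than $r$, including the empty word, place a copy of $F$ on its \emph{children} $w1,\dots,wf$.
\item For each word of length $r$, add an edge consisting of its $r$ non-empty prefixes and $k-r$ new vertices private to this edge.
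\end{itemize}
\end{defn}

Hypergraphs made of the sibling sets and branches of a tree were used by Pach, Tardos and T\'oth~\cite{PTT}. Copies of a given hypergraph are placed on the sibling sets in~\cite{AKP}. The precise relation of $T_r$ to the suspensions of~\cite{ADLY} is described in Section~\ref{sec:remarks}.

The relevant binomial tail is
\[
P_r(x)=\mathbb P\bigl(\operatorname{Bin}(s,1-x)<r-\ell\bigr).
\]
It increases continuously from $0$ to $1$ on $[0,1]$.

\begin{theorem}\label{thm:tree}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $r>s$, then $\displaystyle\pi_\ell(T_r)=\max_{0\le x\le1}\min\{P_r(x),\,1-(1-\beta)x^s\}$.
\item[\rm(ii)] If $\ell=1$, then $\displaystyle\pi(T_2)=\max_{0\le x\le1}\bigl(\beta x^k+k(1-x)x^{k-1}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer} from Theorem~\ref{thm:tree}]
The second function in (i) decreases from $1$ to $\beta$, so the maximum is attained where the two functions agree.

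For $r=k$ we have $P_r(x)=1-(1-x)^s$. The functions agree when $1-x=(1+(1-\beta)^{-1/s})^{-1}$, and their value is $\Phi_{k,\ell}(\beta)$.

If $\ell\ge k/2$, we may also take $r=\ell+1$, and then $P_r(x)=x^s$. The functions agree when $x^s=1/(2-\beta)=\Psi(\beta)$.

The polynomial in (ii) is $x^{k-1}(k-(k-\beta)x)$. It is largest at $x=(k-1)/(k-\beta)$, where it equals $\Upsilon_k(\beta)$.
\end{proof}

\subsection{The lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tree}]
Fix $x\in(0,1)$ and split $n$ vertices into sets $A$ and $B$ with $|A|=\lfloor xn\rfloor$. Place an $F$-free $k$-graph on $A$, and add all $k$-sets having between $1$ and $r-1$ vertices in $B$. The result is $T_r$-free. Indeed, in a copy of $T_r$ every word of length less than $r$ would have a child in $B$. Following such children from the empty word would give an edge with at least $r$ vertices in $B$.

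For (i), let the $k$-graph on $A$ have minimum $\ell$-degree $\ex_\ell(|A|,F)$. An $\ell$-set meeting $B$ forms an edge with every disjoint $s$-set having fewer than $r-\ell$ vertices in $B$, so its degree is at least $(P_r(x)-o(1))\binom ns$. An $\ell$-set inside $A$ forms an edge with every disjoint $s$-set meeting $B$, because $s<r$. Its degree is therefore at least $(\beta x^s+1-x^s-o(1))\binom ns$.

For (ii), take $r=2$ and let the $k$-graph on $A$ have $\ex(|A|,F)$ edges. The total number of edges is then $(\beta x^k+k(1-x)x^{k-1}+o(1))\binom nk$.
\end{proof}

\subsection{The upper bounds}

Call a set $A\subseteq V(H)$ \emph{$F$-free} if $H[A]$ contains no copy of $F$.

\begin{lemma}\label{lem:key}
Let $H$ be an $n$-vertex $k$-graph with $T_r\not\to H$, and let $xn$ be the size of a largest $F$-free set. Then $\delta_\ell(H)\le(P_r(x)+o(1))\binom ns$.
\end{lemma}

\begin{proof}
Since $P_r(1)=1$, we may assume that $xn\le n-\ell$. We label the sets $S\subseteq V(H)$ in decreasing order of size. If $|S|\ge r$, call $S$ \emph{winning} if it lies in an edge. If $|S|<r$, call $S$ winning if
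\[
W(S)=\{v\notin S:S\cup\{v\}\text{ is winning}\}
\]
is not $F$-free. All other sets are \emph{losing}. For every losing $S$, the set $W(S)$ is $F$-free (it is empty if $|S|\ge r$), so we may fix a set $A(S)\supseteq W(S)$ of exactly $xn$ vertices. Thus
\begin{equation}\label{eq:losing}
\text{if $S$ is losing and $v\notin A(S)$, then $S\cup\{v\}$ is losing.}
\end{equation}

The empty set is losing. Otherwise we could map $T_r$ to $H$ level by level, so that the non-empty prefixes of each word $w$ go onto a winning set $S_w$ of size $|w|$. If $|w|<r$, send the children of $w$ to a copy of $F$ in $W(S_w)$. If $|w|=r$, send its $k-r$ private vertices onto the rest of an edge containing $S_w$.

Since $xn\le n-\ell$, applying \eqref{eq:losing} $\ell$ times gives a losing $\ell$-set $I$. Start with $S=I$ and draw vertices $v_1,\dots,v_s$ uniformly and independently. At step $i$, \emph{keep} $v_i$ and add it to $S$ if $v_i\notin A(S)$, and discard it otherwise. By \eqref{eq:losing}, $S$ is always losing. Whatever happened earlier, each draw is kept with probability $1-x$, so the number $Z$ of kept draws has distribution $\operatorname{Bin}(s,1-x)$.

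If $I\cup\{v_1,\dots,v_s\}$ is an edge, then the final $S$ is a losing subset of it of size $\ell+Z$, which forces $\ell+Z<r$. Hence
\[
\frac{s!\,d_H(I)}{n^s}\le\mathbb P(Z<r-\ell)=P_r(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tree}]
By Proposition~\ref{prop:hom}, we need only consider $n$-vertex $k$-graphs $H$ with $T_r\not\to H$. Let $A$ be a largest $F$-free set in $H$, and write $|A|=xn$.

For (i), some $\ell$-subset of $A$ has degree at most $\ex_\ell(xn,F)=(\beta x^s+o(1))\binom ns$ in $H[A]$. It lies in at most $(1-x^s+o(1))\binom ns$ other edges. Together with Lemma~\ref{lem:key}, this gives
\[
\delta_\ell(H)\le\bigl(\min\{P_r(x),\,1-(1-\beta)x^s\}+o(1)\bigr)\binom ns.
\]

For (ii), take $H$ with as many edges as possible subject to $T_2\not\to H$. We use one step of Zykov's symmetrization~\cite{Zykov}. Deleting a vertex $u$ and then duplicating another vertex $v$ gives a $k$-graph $H'\to H$, so $T_2\not\to H'$ and
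\[
e(H)\ge e(H')\ge e(H)-d_H(u)+d_H(v)-\binom{n-2}{k-2}.
\]
Thus every degree is at most $\delta_1(H)+\binom{n-2}{k-2}$, which is at most $(x^{k-1}+o(1))\binom n{k-1}$ by Lemma~\ref{lem:key}. As in the usual proof of Mantel's theorem, each edge lies in $A$ or contains a vertex outside $A$, so
\[
e(H)\le\ex(xn,F)+\sum_{v\notin A}d_H(v)\le\bigl(\beta x^k+k(1-x)x^{k-1}+o(1)\bigr)\binom nk.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:transfer}.

\section{Norms and algebraic degree: Proof of Theorem~\ref{thm:algebraic}}\label{sec:algebra}

\subsection{An arithmetic lemma}

For a prime $p$ and a non-zero algebraic number $a$, put
\[
\nu_p(a)=\frac{v_p(N_{K/\Q}(a))}{[K:\Q]},
\]
where $v_p$ is the $p$-adic valuation on $\Q$ and $K$ is any number field containing $a$. The choice of $K$ is immaterial, since $N_{K/\Q}(a)=N_{\Q(a)/\Q}(a)^{[K:\Q(a)]}$. Consequently,
\begin{equation}\label{eq:nu}
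\nu_p(ab)=\nu_p(a)+\nu_p(b),\qquad\text{and}\qquad [K:\Q]\,\nu_p(a)\in\Z\quad\text{whenever }a\in K.
\end{equation}
We also use an elementary fact due to Schur~\cite{Schur}: a non-constant polynomial in $\Z[X]$ has a root modulo infinitely many primes.

\begin{lemma}\label{lem:norm}
Let $D\in\Q[X]$ be non-constant with no repeated root, and let $u$ be algebraic of degree $d$. Then $\nu_p(D(u+q))=1/d$ for some prime $p$ and integer $q\ge0$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be the conjugates of $u$, and put $M(X)=\prod_iD(X+u_i)\in\Q[X]$. For an integer $q$, the norm of $D(u+q)$ from $\Q(u)$ is $M(q)$. So we need $v_p(M(q))=1$.

Order $\mathbb C$ lexicographically by real and imaginary part. The roots of $M$ are the numbers $c-u_i$ with $D(c)=0$. The greatest of them arises only from the greatest $c$ and the least $u_i$, so it is a simple root. Let $g\in\Z[X]$ be its minimal polynomial, and write $M=gh$. Then $g$ is coprime to both $g'$ and $h$, so
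\[
ag+bg'h=1\qquad\text{for some }a,b\in\Q[X].
\]
By Schur's result, there are a prime $p$ dividing no denominator of a coefficient of $a$, $b$ or $h$, and an integer $q\ge0$, with $p\mid g(q)$. The identity shows that $g'(q)$, $h(q)$ and $h(q+p)$ have valuation $0$. As $g(q+p)\equiv g(q)+pg'(q)\pmod{p^2}$, one of $M(q)$ and $M(q+p)$ has valuation exactly $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebraic}}

Here $s=k-\ell\ge2$. Following~\cite{ADLY}, we change variables and alternate two transfer functions. Let
\[
U=\{u\ge1:1-u^{-s}\in\Pi^k_\ell\}.
\]
Forbidding a single edge shows that $1\in U$. The map $\Phi_{k,\ell}$ shows that $U$ is closed under adding $1$. The second transfer function, $\Psi$ or $\Upsilon_k$, gives for each $w\in U$ an element $z\in U$ with
\[
z^s=
\begin{cases}
D(w),\quad\text{where } D(X)=X^s+1, & \text{if }\ell\ge k/2,\\[2pt]
(sw^s+1)^s/D(w),\quad\text{where } D(X)=(sX^s+1)^s-(sX^s)^s, & \text{if }\ell=1.
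\end{cases}
\]
In both cases $D$ is non-constant and has no repeated root. In the second case this follows from the factorization $D(X)=\prod_{\zeta^s=1}\bigl(1+s(1-\zeta)X^s\bigr)$.

We show by induction on $i$ that $U$ contains an algebraic number whose degree is divisible by $s^i$. For $i=0$ take $1$. Suppose that $u\in U$ has degree $d$ with $s^i\mid d$. Take $p$ and $q$ from Lemma~\ref{lem:norm}, and let $z\in U$ correspond to $w=u+q$. By \eqref{eq:nu}, in both cases
\[
\nu_p(z)=\frac{m}{sd}\qquad\text{for an integer }m\equiv\pm1\pmod s.
\]
Applying \eqref{eq:nu} with $K=\Q(z)$ gives $sd\mid m\deg z$. Since $m$ is coprime to $s$, we get $s^{i+1}\mid\deg z$, which completes the induction.

Finally, if $u\in U$ has degree at least $s^i$, then $1-u^{-s}\in\Pi^k_\ell$ has degree at least $s^{i-1}$, because $[\Q(u):\Q(u^s)]\le s$.\qed

\section{Concluding remarks}\label{sec:remarks}

Let $s=k-\ell$ and $0\le t<s$. The tree suspension $\mathcal T^{(k)}_{\ell,t}(F)$ of~\cite{ADLY} is obtained from $T_{k-t}(F)$ by identifying, for each $j\le\ell$, the words of length $j$ that have the same last letter. Its first $\ell$ levels are thus $\ell$ disjoint \emph{root copies} of $F$.

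Conjecture~4.1 of~\cite{ADLY} asserts that the two-part construction determines the $\ell$-degree density of this $k$-graph for every $t$. That paper proves it for $t=0$, and for $t=s-1$ when $\ell\ge k/2$ or $\ell=1$. Our argument gives the conjectured value for all $t<\ell$, and hence the whole conjecture when $\ell\ge k/2$.

\begin{proposition}
Let $0\le t<\min\{\ell,s\}$ and $\beta=\pi_\ell(F)$. Then $\pi_\ell(\mathcal T^{(k)}_{\ell,t}(F))=P_{k-t}(\gamma)$, where $\gamma\in(0,1)$ is the unique solution of $P_{k-t}(\gamma)=1-(1-\beta)\gamma^s$.
\end{proposition}

\begin{proof}
Put $r=k-t$, so that $r>\max\{\ell,s\}$, and follow the proof of Theorem~\ref{thm:tree}(i). The descent through children in $B$ in Section~\ref{sec:lower} is unaffected by the identifications, so the lower bound holds.

In the upper bound, the assumption $T_r\not\to H$ served only to find a losing $\ell$-set in Lemma~\ref{lem:key}. Assume instead that $\mathcal T^{(k)}_{\ell,t}(F)\not\to H$. The conclusion of the lemma is trivial if $xn\ge n-\ell f$. Otherwise we can greedily find $\ell$ disjoint copies of $F$ in $H$, and we map the root copies onto them. If every transversal of these copies were winning, the level-by-level procedure would extend this map to a homomorphism. So some transversal is a losing $\ell$-set, as required.
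\end{proof}

For $t\ge\ell$, an $\ell$-set inside the part $A$ of the two-part construction also misses some crossing edges, and the bound $1-(1-\beta)x^s$ does not detect them. Theorem~\ref{thm:tree}(ii) gets around this for $\ell=1$ and $t=k-2$ by using near-regularity. The other cases with $t\ge\ell$ are not settled here.

\end{document}
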